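\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\e{\varepsilon}
\newcommand\cost{\mathcal C}
\newcommand\defect{\operatorname{def}}

\begin{document}
\title{Gaussian fluctuations in tropical and Abelian sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add $N$ independent random grains to the maximal stable sandpile on a convex planar domain. As the mesh $h$ of the lattice tends to zero, the rescaled toppling function tends to a tropical series. For large $N$ this series is known to be asymptotic to $\sqrt N F$, where $F$ solves a Monge--Amp\`ere equation.

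We find the next term. For smooth uniformly convex domains and smooth positive densities, the difference between the series and $\sqrt N F$ converges in law, in the uniform norm, to a Gaussian field. This field solves the linearized Monge--Amp\`ere equation driven by white noise. The same central limit theorem holds for the Abelian sandpile itself, with any rounding of the grains, as soon as $h\le N^{-1-\e}$.

The proof combines the description of tropical series by optimal assignments with Poisson resampling, and compares the sandpile with a model in which tropical curves have positive thickness.
\end{abstract}
\maketitle

\section{Introduction}

{\bf History.} Caracciolo, Paoletti and Sportiello \cite{CPS} noticed that a few grains added to the maximal stable state of the sandpile model \cite{BTW,Dhar} leave behind a thin balanced graph. Kalinin and Shkolnikov \cite{KS} explained this picture. For a fixed finite set $P$ of suitably rounded points in a convex domain $\Omega$, the rescaled toppling function converges to the least tropical series $f_{\Omega,P}$ with corners at $P$.

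The limiting model is a continuous system in which self-organized criticality is observed \cite{PNAS}, and this led to the study of many random grains \cite{KP,LS}. Kalinin, Lupercio, Serrano and Shkolnikov \cite{KLSS} proved the law of large numbers: for $N$ independent points of density $\rho$, the function $N^{-1/2}f_{\Omega,P}$ converges uniformly to the concave solution of $\det D^2F=\rho$ vanishing on $\partial\Omega$. They transfer this to sandpiles on polygons, along meshes chosen separately for each $P$. Simulations are reported in \cite{SSVKL}.

The fluctuations were known only on a segment, where the series is given by an explicit formula. Shkolnikov and Varypaev \cite{SV} found a Gaussian limit there for the uniform density. They describe the form of the covariance in higher dimensions as a mystery, and expect arithmetic corrections that break the affine symmetry of the leading term.

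{\bf Results.} We solve the planar fluctuation problem for smooth uniformly convex domains. The difference $f_{\Omega,P}-\sqrt NF$ needs no normalization and no further centering, and it converges to an explicit continuous Gaussian field (Theorem~\ref{th_trop}). This field is covariant under $SL(2,\RR)$, so the lattice of slopes is still invisible at this order. The same holds for the sandpile when $N\to\infty$ and $h\to0$ together, for $N$ almost as large as $h^{-1}$ (Theorem~\ref{th_sand}).

The description of tropical hypersurfaces by assignments is the tropical Cramer rule \cite{RST,AGG}. Linearizing the Monge--Amp\`ere equation to study random matchings was proposed in \cite{CLPS} and first justified in \cite{AST}. The closest results there are those of Goldman and Huesmann \cite{GH} on the averaged displacement and of Feng and Mordant \cite{FM} on the cost; both concern transport on a torus. In our problem both sides of the matching are discrete, the set of used slopes is not prescribed, and the dual potential is not unique. We need its extremal choice, uniformly, with an error smaller than the effect of changing its slope by one lattice step. Our proof does not use \cite{GH,FM,KLSS} or the soliton theory behind \cite{KS}.

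\section{Main result}

\subsection{The Monge--Amp\`ere equation}
Throughout, $\Omega\subset\RR^2$ is a compact convex domain whose boundary is $C^\infty$ and has positive curvature, and $\rho\in C^\infty(\Omega)$ is a strictly positive probability density. By \cite{CNS}, the problem
$$\det D^2F=\rho,\qquad F|_{\partial\Omega}=0$$
has a unique concave solution $F\in C^\infty(\Omega)$, and $-D^2F$ is positive definite up to the boundary. Put $A=(-D^2F)^{-1}$. The matrix $\rho A$ is the cofactor matrix of $-D^2F$ and has zero divergence. The linearized operator is
$$Lg=-\operatorname{div}(\rho A\nabla g).$$
Let $\Gamma(x,y)$ be its Green function with zero boundary values. Since $LF=2\rho$, we have $\int\Gamma(x,y)\rho(y)\,dy=F(x)/2$.

\subsection{Tropical series}
An $\Omega$-{\it tropical series} is a continuous function $\Omega\to\RR_{\ge0}$ which vanishes on $\partial\Omega$ and is an infimum of affine functions with gradients in $\ZZ^2$. A {\it cloud} is a finite subset of $\Omega^\circ$. For a cloud $P$, let $f_{\Omega,P}$ be the least $\Omega$-tropical series that is non-smooth at every point of $P$; see \cite{series}. It increases with $P$.

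\subsection{Sandpiles}
Let $\Omega_h=h\ZZ^2\cap\Omega^\circ$. Vertices with a neighbor outside $\Omega^\circ$ are sinks. Any other vertex holding at least four grains may topple, giving one grain to each neighbor. Fix a measurable {\it rounding} $p\mapsto p^h\in h\ZZ^2$ with $|p^h-p|\le h$. Start with three grains at each vertex of $\Omega_h$ and add one at $p^h$ for each $p\in P$, discarding those outside $\Omega_h$. Denote by $H_P(z)$ the number of topplings at $z$ during the relaxation, and by $\phi^\circ$ the final state. The function $H_P$ increases with $P$. Away from the sinks its lattice Laplacian satisfies
\begin{equation}\label{eq_super}
\Delta H_P=\phi^\circ-3-\sum_{p\in P}\delta_{p^h}\le-\sum_{p\in P}\delta_{p^h}.
\end{equation}

\subsection{Main theorems}
Let $P_N$ consist of $N$ independent points with density $\rho$.

\begin{theorem}\label{th_trop}
As $N\to\infty$, the function $f_{\Omega,P_N}-\sqrt NF$ converges in law in $C(\Omega)$ to the centered Gaussian field $\Xi$ with
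$$\EE\,\Xi(x)\Xi(y)=\int_\Omega\Gamma(x,z)\Gamma(y,z)\rho(z)\,dz-\tfrac14F(x)F(y).$$
\end{theorem}

In other words, $\Xi$ vanishes on $\partial\Omega$ and $L\Xi$ is a white noise of intensity $\rho$ conditioned to have total mass zero.

\begin{theorem}\label{th_sand}
Let $\e>0$ and $h=h_N\le N^{-1-\e}$. For any choice of roundings,
$$\max_{z\in\Omega_h}\big|hH_{P_N}(z)-f_{\Omega,P_N}(z)\big|\to0\quad\text{in probability.}$$
Thus $hH_{P_N}-\sqrt NF$ has the same limit $\Xi$.
\end{theorem}

\begin{corollary}\label{cor_heights}
In the setting of Theorem~\ref{th_sand}, for every $g\in C_c^\infty(\Omega^\circ)$,
$$h\sum_{z\in\Omega_h}g(z)\big(3-\phi^\circ(z)\big)+\sqrt N\int g\,\Delta F\ \longrightarrow\ -\int\Xi\,\Delta g\quad\text{in law.}$$
\end{corollary}

\begin{example}
For the uniform density on the unit disk, $F=(1-|x|^2)/(2\sqrt\pi)$, $L=-\Delta/\sqrt\pi$ and $\Gamma(0,y)=-\log|y|/(2\sqrt\pi)$. Hence the number of topplings at the center satisfies
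$$hH_{P_N}(0)-\frac{\sqrt N}{2\sqrt\pi}\ \longrightarrow\ \mathcal N\Big(0,\frac1{16\pi}\Big).$$
Both $F$ and $\Gamma$ are covariant under $SL(2,\RR)$, so the same is true for every centered ellipse of area $\pi$.
\end{example}

\section{A non-technical overview}

\subsection{One slope for each grain}
Write $n=\sqrt N$ and $Z=f_{\Omega,P}-nF$. Each grain can be assigned the slope of one of the faces that meet at it, with different grains getting different slopes. In the bulk all integer slopes are used. So the gradient image of a region has area close to the number of grains in it. Linearizing this relation suggests $LZ=n^{-1}(\sum_P\delta_p-N\rho)$.

\subsection{Why counting is not enough}
The count gives information about the slopes {\it at the grains}, whereas $Z$ is recovered from the slopes {\it at typical points}. Grains lie on the tropical curve, so they are not typical. A bias of order one in their slopes would change $Z$ by order one, which is the size of the effect we are studying.

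The bias is absent because the slope assigned to a grain is exactly the gradient that the series had at this point before the grain was added. For a Poisson cloud this identifies the two averages in expectation. To identify them for a single sample, we resample a small part of the cloud. This part is large enough to estimate an average slope, and too small to move the series.

\subsection{Summary of the strategy}
Section~\ref{sec_proof} reduces both theorems to one proposition about Poisson clouds. Section~\ref{sec_assign} introduces the assignments. Section~\ref{sec_apriori} proves deterministic estimates, which in particular turn $L^1$ bounds into uniform ones. Section~\ref{sec_linear} derives the linearized equation.

The sandpile is treated in Section~\ref{sec_sand}. Its curves have positive thickness, so a grain may fall on an existing curve and have no effect. We bound it from below by a tropical model with the same feature. Roughly $N^{3/2}h$ grains are wasted in this model, which is negligible against the noise $\sqrt N$ when $Nh$ is small.

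\section{Proof of the main theorems}\label{sec_proof}

From now on $n=\sqrt N$ and $N$ is large. Constants $C$ depend only on $\Omega,\rho,\e$. We write $U\lesssim V$ for $U\le C(\log N)^CV$. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega(t)=\{x\in\Omega:d(x)\ge t\}$. An event is {\it likely} if its probability is at least $1-N^{-\alpha}$ for some $\alpha>0$ and all large $N$.

The Green function is symmetric and obeys the classical bounds $0\le\Gamma(x,y)\le C\log(C/|x-y|)$ and $|\nabla_x\Gamma|\le C/|x-y|$. Extend it by zero. Let $\eta_r$ be a radial mollifier at scale $r=n^{-1/28}$, and put
$$\Gamma_r(x,y)=\int\Gamma(x,z)\eta_r(z-y)\,dz.$$
Then $\Gamma_r(\cdot,y)$ vanishes on $\partial\Omega$ and $L\Gamma_r(\cdot,y)=\eta_r(\cdot-y)$. The bounds on $\Gamma$ and the Schauder estimates give, for $j=2,3$,
\begin{equation}\label{eq_green}
\begin{gathered}
0\le\Gamma_r\lesssim1,\qquad|\nabla_x\Gamma_r|\le\frac C{|x-y|+r},\qquad\|\Gamma_r(\cdot,y)\|_{C^j}\le Cr^{-j-1},\\
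\|\Gamma_r(x,\cdot)-\Gamma(x,\cdot)\|_2\le Cr^{1/2},\qquad\|\Gamma_r(x,\cdot)-\Gamma_r(x',\cdot)\|_2\le C|x-x'|^{1/2}.
\end{gathered}
\end{equation}
For a cloud $P$ define
$$X(g)=\frac1n\Big(\sum_{p\in P}g(p)-N\int g\rho\Big),\qquad\beta_P(x)=X\big(\Gamma_r(x,\cdot)\big).$$

\begin{proposition}\label{prop_main}
Let $P$ be a Poisson cloud of intensity $N\rho$, and let $h\le N^{-1-\e}$. For some $\alpha>0$ the following events are likely:
\begin{itemize}
\item[(a)] $\max_\Omega|f_{\Omega,P}-nF-\beta_P|\le N^{-\alpha}$;
\item[(b)] $\max_{\Omega_h}|hH_P-nF-\beta_P|\le N^{-\alpha}$.
\end{itemize}
\end{proposition}

We prove (a) in Section~\ref{sec_linear} and (b) in Section~\ref{sec_sand}.

\begin{proof}[Proof of Theorems~\ref{th_trop} and \ref{th_sand}]
Decrease $\alpha<1/2$ so that (a) and (b) hold together with probability at least $1-N^{-\alpha}$. Let $P_j$ be the first $j$ terms of one independent sequence, and let $k=\lfloor n^{1-\alpha}\rfloor$. A Poisson variable of mean $N$ lies in each of $[N-k,N]$ and $[N,N+k]$ with probability at least $n^{-\alpha}/C$. So these intervals contain integers $j_-$ and $j_+$ such that (a) and (b) fail for $P_{j_\pm}$ with probability at most $Cn^{-\alpha}$. The functions $f_{\Omega,P}$, $H_P$ and $\beta_P$ increase with $P$, and $\beta_{P_{j_+}}-\beta_{P_{j_-}}\lesssim k/n$. Hence, with a smaller $\alpha$, both (a) and (b) are likely for $P_N$.

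It remains to show that $\beta=\beta_{P_N}$ converges in law to $\Xi$. By \eqref{eq_green}, $\beta(x)-X(\Gamma(x,\cdot))\to0$ in $L^2$. The ordinary central limit theorem therefore gives the finite-dimensional distributions. By Rosenthal's inequality and \eqref{eq_green},
$$\EE|\beta(x)-\beta(x')|^6\le C|x-x'|^3+CN^{-2}r^{-6}|x-x'|^6\le C|x-x'|^3.$$
As $\beta$ vanishes on $\partial\Omega$, Kolmogorov's criterion gives tightness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_heights}]
Sum by parts in \eqref{eq_super}. The first term of the corollary becomes $-h^2\sum_z hH_{P_N}(z)(\Delta g(z)+O(h^2))+O(Nh)$. Now apply the two theorems.
\end{proof}

\section{Tropical series and assignments}\label{sec_assign}

For $m\in\ZZ^2$ put $c(x,m)=m\cdot x-\min_{z\in\Omega}m\cdot z$, so that $c(x,m)\ge|m|d(x)$. Every $\Omega$-tropical series has the form
$$G_a(x)=\inf_{m\in\ZZ^2}\big(c(x,m)+a_m\big),\qquad a_m\in[0,\infty].$$
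In $\Omega^\circ$ the infimum is locally finite. A slope attaining it is {\it active} at $x$. The function $G_a$ is non-smooth at $x$ exactly when at least two slopes are active.

Conversely, let $a\ge0$ be finite with finite support. Then $G_a$ is an $\Omega$-tropical series. Indeed, for $z\in\partial\Omega$ there are arbitrarily long $m$ within distance $1$ of the ray spanned by the inner normal, and for them $c(z,m)\le C/|m|$. So $G_a$ vanishes on $\partial\Omega$; it is continuous there because it is non-negative and upper semicontinuous.

An {\it assignment} for a cloud $P$ is an injection $\sigma\colon P\to\ZZ^2$. Its cost is $\sum_pc(p,\sigma(p))$, and $\cost(P)$ denotes the least cost. Slopes outside $\sigma(P)$ are {\it unused}. Clearly
\begin{equation}\label{eq_dual}
\cost(P)\ge\sum_{p\in P}G_a(p)-\sum_ma_m.
\end{equation}
A pair $(\sigma,a)$ is {\it tight} for $P$ if $\sigma(p)$ is active at $p$ for all $p$, and $a$ vanishes on unused slopes. Then $\sigma$ is optimal and \eqref{eq_dual} is an equality. A cloud is {\it generic} if different assignments have different costs. This excludes countably many hyperplanes, so our random clouds are almost surely generic.

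\begin{lemma}[Cramer's rule, cf.\ \cite{RST,AGG}]\label{lem_cramer}
Every cloud $P$ has a tight pair $(\sigma_P,a)$ such that $T_P=G_a$ has the following properties.
\begin{itemize}
\item[(a)] $T_P$ is non-smooth at all points of $P$, and $T_P\le C(1+\#P)^{1/2}$.
\item[(b)] For $x\in\Omega^\circ\setminus P$ we have $T_P(x)=\cost(P\cup\{x\})-\cost(P)$. Every optimal assignment for $P\cup\{x\}$ gives $x$ a slope that is active for $T_P$ at $x$.
\item[(c)] If $P$ is generic, then $T_P=f_{\Omega,P}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an optimal $\sigma$. For $p\in P$ and $m\ne\sigma(p)$, draw an arrow $\sigma(p)\to m$ of length $c(p,m)-c(p,\sigma(p))$. Reassigning along a cycle, or along a simple path that ends at an unused slope, changes the cost by its length. So all such lengths are non-negative. Let $a_m$ be the least length of a path from $m$ to an unused slope.

The triangle inequality shows that $\sigma(p)$ is active at $p$. The first arrow of a shortest path from $\sigma(p)$ gives a second active slope. Some unused slope has norm at most $C(1+\#P)^{1/2}$. This proves (a).

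Give $x$ an active slope $m$ and reassign along a shortest path from $m$. This costs $\cost(P)+T_P(x)$. By \eqref{eq_dual} no assignment for $P\cup\{x\}$ is cheaper, and equality forces the slope of $x$ to be active. This proves (b).

Let $G_{a'}$ be any series that is non-smooth at all points of $P$. From $m=\sigma(p)$ move to a slope $m'\ne m$ that is active for $G_{a'}$ at $p$. Then $a'_m-a'_{m'}$ is at least the length of the arrow. Repeat. A cycle would have length at most zero, which is impossible for generic $P$. So we reach an unused slope, and $a'_m\ge a_m$.
\end{proof}

\begin{lemma}[The upper bound, as in \cite{KS}]\label{lem_upper}
If the points $p^h$, $p\in P$, are distinct non-sink vertices of $\Omega_h$, then $hH_P\le T_{P^h}$, where $P^h=\{p^h:p\in P\}$.
\end{lemma}

\begin{proof}
On $\Omega_h$ the function $U=\lfloor T_{P^h}/h\rfloor\ge0$ is a minimum of integer-valued affine functions, so it is superharmonic. At each $p^h$ two of them attain the minimum, so $\Delta U(p^h)\le-1$. The least action principle \cite{FLP} states that a non-negative integer function with these properties bounds the toppling function from above.
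\end{proof}

\section{A priori estimates}\label{sec_apriori}

\subsection{Regular clouds}
\begin{definition}
A cloud $P$ is {\it regular} if $|\#P-N|\le n\log N$ and its empirical probability measure has a coupling with $\rho$ that moves mass by at most $2(\log N)/n$.
\end{definition}

We use the following form \cite[Theorem 1.1]{GS} of a theorem of Leighton and Shor \cite{LeS}. Take $j$ independent points whose density is bounded above and below on a bounded connected Lipschitz planar domain. For every $\lambda$ there is $C_\lambda$ such that, except with probability $O(j^{-\lambda})$, their empirical measure has a coupling with this density that moves mass by at most $C_\lambda(\log j)^{3/4}j^{-1/2}$.

So a Poisson cloud of intensity $N\rho$ is regular, even with half the allowed distance, except with probability $N^{-100}$. On irregular clouds the quantities we average are bounded by polynomials of small degree in $N$ and $\#P$. We neglect their contribution to expectations without further mention.

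\subsection{Profiles}
A {\it profile} is a function $\Phi=nF+\beta$, where $\beta\in C^2(\Omega)$ vanishes on $\partial\Omega$, $|\nabla\beta|\lesssim1$ and $|D^2\beta|\lesssim n^{1/2}$. The eigenvalues of $-D^2\Phi$ lie in $[n/C,Cn]$. For $q\in\RR^2$ let $x_q$ be the point of $\Omega$ maximizing $\Phi(x)-q\cdot x$. The map $q\mapsto x_q$ is $C/n$-Lipschitz. Put
$$B(x,q)=\Phi(x_q)-\Phi(x)+q\cdot(x-x_q),\qquad\bar a(q)=\min_{z\in\partial\Omega}B(z,q).$$
These are non-negative, and $c(x,m)-\Phi(x)=B(x,m)-\bar a(m)$. Therefore
\begin{equation}\label{eq_b}
G_a(x)-\Phi(x)=\inf_m\big(b_m+B(x,m)\big),\qquad b_m:=a_m-\bar a(m).
\end{equation}
We need four inequalities:
\begin{align}
&n|x-x_q|^2/C\le B(x,q)\le C|q-\nabla\Phi(x)|^2/n,\label{B1}\\
&B(x,q+v)\le B(x,q)+C|v|\big(B(x,q)/n\big)^{1/2}+C|v|^2/n,\label{B2}\\
&|q-\nabla\Phi(x_q)|\,d(x)\le B(x,q),\label{B3}\\
&n\,d(x_q)^2/C\le\bar a(q)\le Cn\,d(x_q)^2.\label{B4}
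\end{align}
The lower bound in \eqref{B1} is strong concavity. Since $\nabla_qB=x-x_q$, it implies \eqref{B2}. Applied at $q=\nabla\Phi(x)$, where $B(x,q)=0$, this gives the upper bound in \eqref{B1}.

If $x_q$ is interior, then $q=\nabla\Phi(x_q)$. Otherwise $q=\nabla\Phi(x_q)+s\nu$, where $s\ge0$ and $\nu$ is the inner unit normal at $x_q$. In that case $B(x,q)\ge s\,\nu\cdot(x-x_q)\ge s\,d(x)$. This proves \eqref{B3}, and \eqref{B4} follows from \eqref{B1}. Note that \eqref{B2} also holds for $\bar a$ in place of $B(x,\cdot)$.

\begin{lemma}\label{lem_regular}
Let $P$ be regular and let $\Phi$ be a profile.
\begin{itemize}
\item[(a)] There is an assignment $\tau$ with $B(p,\tau(p))\lesssim1/n$ for all $p$, and $\sum_{m\notin\tau(P)}\bar a(m)\lesssim1$.
\item[(b)] Let $G$ be concave with $\|G-\Phi\|_\infty\lesssim1$, and let $w$ be $G-\Phi$ or $|G-\Phi|$. Then $\big|N^{-1}\sum_Pw(p)-\int w\rho\big|\lesssim n^{-1/2}$.
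\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $j=\#P$, so that $|\sqrt j-n|\lesssim1$. The map $\sqrt j\,\nabla F$ sends $j\rho$ to Lebesgue measure on $Q=\sqrt j\,\nabla F(\Omega)$. Through the coupling, each $p$ spreads a unit of mass over $Q$ within distance $C\log N$ of $n\nabla F(p)$. Collect this mass in the unit squares centered at lattice points. We obtain a fractional assignment that saturates every $m$ whose square lies in $Q$.

By integrality of the bipartite matching polytope there is an assignment $\tau$, supported on the same pairs, that uses all these $m$. The first claim follows from \eqref{B1}. If $m\notin\tau(P)$ and $\bar a(m)>0$, then $m=\nabla\Phi(x_m)$ with $d(x_m)\lesssim1/n$. There are $\lesssim n$ such slopes, and each has $\bar a(m)\lesssim1/n$.

(b) If $q$ is a supergradient of $G$ at $x$, then
$$(G-\Phi)(x+v)\le(G-\Phi)(x)+(q-\nabla\Phi(x))\cdot v+Cn|v|^2.$$
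Taking $|v|=n^{-1/2}$, we see that $w$ has Lipschitz constant $\lesssim n^{1/2}$ on $\Omega(n^{-1/2})$. Use the coupling there, and the uniform bound on the remaining layer.
\end{proof}

\subsection{Uniform bounds}
For a tight pair $(\sigma,a)$ define the {\it excess} of a slope by $e_m=B(p,m)$ if $m=\sigma(p)$, and $e_m=\bar a(m)$ if $m$ is unused. Part (b) of the next lemma is a discrete version of Stampacchia's truncation method \cite{St}.

\begin{lemma}\label{lem_sup}
Let $P$ be regular and let $P'\subset P$ with $R=\#(P\setminus P')\le n$. Let $(\sigma,a)$ be tight for $P'$, and let $\Phi$ be a profile. Then
\begin{itemize}
\item[(a)] $\sum_me_m\lesssim n$ and $\|G_a-\Phi\|_\infty\lesssim1$;
\item[(b)] $\|G_a-\Phi\|_\infty\lesssim\theta^{1/4}$, where $\theta=\|G_a-\Phi\|_1+R/n+n^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $b$ in \eqref{eq_b} has finite support. Tightness gives
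\begin{equation}\label{eq_active}
b_{\sigma(p)}+e_{\sigma(p)}=(G_a-\Phi)(p)\le b_m+B(p,m)\qquad(p\in P',\ m\in\ZZ^2).
\end{equation}
For unused $m$ we have $b_m=-e_m$, and always $b_m\ge-\bar a(m)$. With \eqref{B2}, it follows that for adjacent lattice points $m,m'$
\begin{equation}\label{eq_grad}
b_m-b_{m'}\le C(e_m/n)^{1/2}+C/n.
\end{equation}

Take a lattice square $\Lambda$ of side $Cn$ that contains the unit neighborhood of $\nabla\Phi(\Omega)$ and has more than $\#P'+\#\{\bar a>0\}$ points. Then $b$ vanishes somewhere in $\Lambda$, and $b\ge0$ outside $\Lambda$. Put $S=\max_\Lambda|b|$. By \eqref{eq_b} and \eqref{B1},
$$\|G_a-\Phi\|_\infty\le S+C/n.$$
Effective resistances in $\Lambda$ are $O(\log n)$. So any function $u$ on $\Lambda$ that has a zero satisfies
\begin{equation}\label{eq_sob}
\max_\Lambda u^2\le C\log n\sum_{m\sim m'}(u_m-u_{m'})^2.
\end{equation}
In particular $S^2\lesssim1+n^{-1}\sum e_m$.

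Let $\tau$ be as in Lemma~\ref{lem_regular}. Let $\psi$ be non-decreasing and $1$-Lipschitz, with $\psi(0)=0$. Computing $\sum_m\psi(b_m)$ through $\sigma$ and through $\tau$ gives
\begin{equation}\label{eq_flow}
\sum_{p\in P'}\big(\psi(b_{\tau(p)})-\psi(b_{\sigma(p)})\big)-\!\!\sum_{m\notin\sigma(P')}\!\!\psi(b_m)=-\!\!\sum_{m\notin\tau(P')}\!\!\psi(b_m)\lesssim1+RS.
\end{equation}
Moreover, by \eqref{eq_active},
\begin{equation}\label{eq_jump}
b_{\tau(p)}\ge b_{\sigma(p)}+e_{\sigma(p)}-B(p,\tau(p)),\qquad B(p,\tau(p))\lesssim1/n.
\end{equation}
With $\psi(s)=s$ we obtain $\sum e_m\lesssim n+RS$. Hence $S^2\lesssim1+S$, so $S\lesssim1$, and (a) follows. Since $b\ge-S$ everywhere, \eqref{eq_active} also gives $e_m\lesssim1$ for every $m$.

For (b) we may assume $\theta\le1$. Put $t=\theta^{1/4}\ge n^{-1/8}$ and $J=\#\{m:|b_m|>t/2\}$. By \eqref{eq_active} and Lemma~\ref{lem_regular}(b),
$$\sum|b_m|\le\sum_{p\in P'}|G_a-\Phi|(p)+\sum e_m\lesssim N\theta,\qquad\text{so}\qquad J\lesssim N\theta/t.$$

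Use \eqref{eq_flow} with $\psi(s)=\operatorname{sign}(s)(|s|-t)^+$. By \eqref{eq_jump}, the term of a point $p$ is always at least $-B(p,\tau(p))$. It is non-negative if $|b_{\sigma(p)}|\le t/2$. It is at least $\min(e_{\sigma(p)},t)-B(p,\tau(p))$ if $|b_{\sigma(p)}|\ge2t$. An unused $m$ contributes $(e_m-t)^+$, which is at least $t$ if $|b_m|\ge2t$. Since $e_m\lesssim1$, we conclude that
$$t\sum_{|b_m|\ge2t}e_m\lesssim\sum_{|b_m|\ge2t}\min(e_m,t)\lesssim\frac Jn+1+R\lesssim\frac{n\theta}t.$$

Let $u=(|b|-3t)^+$. By \eqref{eq_grad}, adjacent values of $b$ differ by $\lesssim n^{-1/2}$, hence by less than $t$. So both ends of any edge on which $u$ is not constant satisfy $|b|\ge2t$. Then \eqref{eq_grad} and \eqref{eq_sob} give $\max_\Lambda u^2\lesssim\theta/t^2+J/N\lesssim t^2$. Thus $S\lesssim t$.
\end{proof}

\section{The linearized equation}\label{sec_linear}

In this section $P$ is Poisson of intensity $N\rho$ and $Z=T_P-nF$. Until the last proof, the profile is $\Phi=nF$ and $e_m$ refers to the pair of Lemma~\ref{lem_cramer}.

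The Mecke formula \cite[Theorem 4.1]{LP} states that $\EE\sum_{p\in S}\Psi(p,S\setminus\{p\})=\int\EE\,\Psi(x,S)\,\lambda(dx)$ for a Poisson process $S$ of intensity $\lambda$. By Lemma~\ref{lem_cramer}(b),
\begin{equation}\label{eq_key}
\sigma_{P\cup\{x\}}(x)=\nabla T_P(x)\qquad\text{for almost every }x.
\end{equation}
Together with Lemma~\ref{lem_sup}(a), this gives
\begin{equation}\label{eq_energy}
\EE\int B(x,\nabla T_P(x))\rho(x)\,dx=\frac1N\,\EE\sum_{p\in P}e_{\sigma_P(p)}\lesssim\frac1n.
\end{equation}
Put $Y(x,m)=n(\nabla F(x_m)-\nabla F(x))$ and $Y_P(x)=Y(x,\nabla T_P(x))$. By \eqref{B1} we have $|Y|^2\le CnB$, so $\EE\|Y_P\|_2^2\lesssim1$.

\subsection{The boundary condition}
Let $t_0=n^{-7/8}$. Choose a smooth $\chi\colon\Omega\to[0,1]$ that vanishes for $d\le t_0$, equals $1$ for $d\ge2t_0$, and has $|\nabla\chi|\le C/t_0$.

\begin{lemma}\label{lem_boundary}
We have $\EE\|\nabla(\chi Z)-Y_P\|_1\lesssim n^{-1/8}$ and $\EE\|Z-\chi Z\|_1\lesssim t_0$.
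\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{lem_sup}(a). For the first, we begin by showing that for regular $P$
\begin{equation}\label{eq_barrier}
Z(x)\le C n^{-1/8}\qquad\text{whenever }d(x)\le2t_0.
\end{equation}
Let $z$ be the boundary point nearest to $x$, with inner normal $\nu$. Consider the segment of points $q=n\nabla F(z)+s\nu$ with $n^{3/4}\le s\le2n^{3/4}$. On it $x_q=z$ and $B(x,q)\le Cn\,d(x)^2+s\,d(x)\le Cn^{-1/8}$.

At least $n^{23/20}$ lattice points $m$ lie within distance $n^{2/5}$ of this segment. Each has $B(x,m)\le Cn^{-1/8}$ by \eqref{B2}, and $|m-n\nabla F(x_m)|\ge n^{3/4}/2$. If such an $m$ equals $\sigma_P(p)$, then by \eqref{B3} either $d(p)\le t_0$ or $e_m\ge n^{-1/8}/2$. The first alternative holds for $\lesssim n^{9/8}$ points by regularity, and so does the second by Lemma~\ref{lem_sup}(a). Since $23/20>9/8$, one of these slopes is unused. Then $b_m\le0$, and \eqref{eq_b} gives \eqref{eq_barrier}.

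In the other direction, let $m=\nabla T_P(x)$. By \eqref{eq_b}, \eqref{B4} and \eqref{B1},
$$Z(x)\ge-\bar a(m)\ge-C\big(n\,d(x)^2+B(x,m)\big).$$
Now write $\nabla(\chi Z)-Y_P=\chi(\nabla Z-Y_P)-(1-\chi)Y_P+Z\nabla\chi$. By \eqref{B3} we have $|\nabla Z-Y_P|\le B(x,m)/d(x)$. So, by \eqref{eq_energy}, the expected $L^1$ norms of the three terms are bounded, up to $\lesssim$, by
$$\frac1{nt_0},\qquad t_0^{1/2},\qquad n^{-1/8}+nt_0^2+\frac1{nt_0}.\qedhere$$
\end{proof}

\subsection{Counting slopes}
Let $g\in C^2(\Omega)$ vanish on $\partial\Omega$, with $\|g\|_{C^2}\le1$. Put $w(x,m)=\nabla g(x)\cdot A(x)Y(x,m)$. Integration by parts and Lemma~\ref{lem_boundary} give
\begin{equation}\label{eq_parts}
\EE\Big|\int w(x,\nabla T_P(x))\rho(x)\,dx-\int Z\,Lg\Big|\lesssim n^{-1/8}.
\end{equation}

\begin{lemma}\label{lem_count}
For regular $P$ we have $\big|N^{-1}\sum_{p\in P}w(p,\sigma_P(p))-X(g)\big|\lesssim n^{-1/3}$.
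\end{lemma}

\begin{proof}
The function $q\mapsto g(x_q)$ is $C/n$-Lipschitz on $\RR^2$ and vanishes outside $n\nabla F(\Omega)$. Inside this set its second derivatives are $O(n^{-2})$. Its integral is $N\int g\rho$, by the Monge--Amp\`ere equation. Only $O(n)$ unit squares meet the boundary of the set, so the midpoint rule gives
$$\sum_{m\in\ZZ^2}g(x_m)=N\int g\rho+O(1).$$

The $O(n^{4/3})$ slopes with $0<d(x_m)\le n^{-2/3}$ contribute $O(n^{2/3})$ to $\sum|g(x_m)|$. An unused slope with $d(x_m)>n^{-2/3}$ has $|g(x_m)|\le Cn^{2/3}d(x_m)^2\le Cn^{-1/3}e_m$, by \eqref{B4}. Therefore
$$\Big|\sum_{p\in P}g(x_{\sigma_P(p)})-N\int g\rho\Big|\lesssim n^{2/3}.$$
Taylor expansion of $g$ and $\nabla F$ at $p$, together with \eqref{B1}, gives
$$g(x_m)=g(p)-w(p,m)/n+O(B(p,m)/n).$$
Sum this over $p$ with $m=\sigma_P(p)$, use $\sum e_m\lesssim n$, and divide by $n$.
\end{proof}

\subsection{Resampling}
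Take expectations in Lemma~\ref{lem_count}, and use the Mecke formula, \eqref{eq_key} and \eqref{eq_parts}. For $g$ a multiple of $F$, where $LF=2\rho$, we obtain
\begin{equation}\label{eq_mean}
\Big|\EE\int(T_P-nF)\rho\Big|\lesssim n^{-1/8}.
\end{equation}
This holds for every large real $N$. Let $P_-\subset P_+$ be Poisson clouds of intensities $(N-k)\rho$ and $N\rho$, or $N\rho$ and $(N+k)\rho$, with $k\le n$. By Lemma~\ref{lem_cramer}(c) we have $T_{P_-}\le T_{P_+}$ almost surely. So \eqref{eq_mean} implies
\begin{equation}\label{eq_noise}
\EE\|T_{P_+}-T_{P_-}\|_1\lesssim k/n+n^{-1/8}.
\end{equation}

\begin{proposition}\label{prop_weak}
For $g\in C^2(\Omega)$ vanishing on $\partial\Omega$,
$$\EE\Big|\int Z\,Lg-X(g)\Big|\lesssim n^{-1/8}\|g\|_{C^2}.$$
\end{proposition}

\begin{proof}
Normalize $\|g\|_{C^2}=1$ and put $D=\int Z\,Lg-X(g)$. Let $k=n^{1/2}$. Form $S\subset P$ by selecting each point independently with probability $k/N$. Then $S$ and $P_0=P\setminus S$ are independent Poisson clouds. Put
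$$I=\frac1k\sum_{p\in S}w(p,\sigma_P(p)).$$
Given $P$, its mean is $N^{-1}\sum_Pw(p,\sigma_P(p))$. Since $w^2\le CnB$, its conditional variance is at most $Cn(kN)^{-1}\sum_Pe_{\sigma_P(p)}$, whose expectation is $\lesssim1/k$. By Lemma~\ref{lem_count}, $\EE|I-X(g)|\lesssim n^{-1/4}$.

Now condition on $P_0$ instead, and apply the Mecke formula to $S$. By \eqref{eq_key},
$$\EE[I\mid P_0]=\EE\Big[\int w(x,\nabla T_P(x))\rho(x)\,dx\,\Big|\,P_0\Big].$$
With \eqref{eq_parts}, this gives $\EE\big|\EE[D\mid P_0]\big|\lesssim n^{-1/8}$.

Let $D_0$ be defined by the same formula as $D$, with $P_0$ in place of $P$ and the same $N$. By \eqref{eq_noise}, $\EE|D-D_0|\lesssim n^{-1/8}$. As $D_0$ is a function of $P_0$, we have $\EE|D|\le2\,\EE|D-D_0|+\EE|\EE[D\mid P_0]|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}(a)]
Extend $Z$ by zero. Lemma~\ref{lem_boundary} gives $\EE\|\nabla(\chi Z)\|_1\lesssim1$, and hence $\EE\|Z-Z*\eta_r\|_1\lesssim r$. Proposition~\ref{prop_weak} with $g=\Gamma_r(\cdot,x)$ gives
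$$\EE\big|Z*\eta_r(x)-X(\Gamma_r(\cdot,x))\big|\lesssim n^{-1/8}r^{-3}.$$
Both $\Gamma_r(y,x)$ and $\Gamma_r(x,y)$ are within $Cr^{1/2}$ of $\Gamma$ in $L^2(\Omega\times\Omega)$, and $\EE X(g)^2=\int g^2\rho$. Therefore
\begin{equation}\label{eq_L1}
\EE\|T_P-nF-\beta_P\|_1\lesssim r^{1/2}+n^{-1/8}r^{-3}\le2n^{-1/56}.
\end{equation}

By \eqref{eq_green}, $\nabla\beta_P(x)$ has variance $O(\log N)$ and summands of size $O(1/(nr))$. The entries of $D^2\beta_P(x)$ have variance $O(r^{-6})$ and summands of size $O(r^{-3}/n)$. Apply Bernstein's inequality on a net of polynomial size, and the $C^3$ bound in \eqref{eq_green} between its points. We find that it is likely that $|\nabla\beta_P|\lesssim1$ and $|D^2\beta_P|\lesssim r^{-3}$ on $\Omega$. On this event $nF+\beta_P$ is a profile.

Now apply Markov's inequality to \eqref{eq_L1}, and then Lemma~\ref{lem_sup}(b) with this profile and $R=0$. Finally, $T_P=f_{\Omega,P}$ almost surely.
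\end{proof}

\section{Proof of the sandpile estimate}\label{sec_sand}

Again $P$ is Poisson of intensity $N\rho$. We may assume $\e<1/10$.

\subsection{Almost optimal coefficients}
The {\it defect} of a finitely supported $a\ge0$ is the gap in \eqref{eq_dual}:
$$\defect(a)=\cost(P)-\sum_{p\in P}G_a(p)+\sum_ma_m\ge0.$$

\begin{lemma}\label{lem_stable}
Let $0<\gamma<1$. Suppose that on a likely event we are given $(\sigma,a)$, depending measurably on $P$, which is tight for a cloud obtained from some regular cloud by deleting at most $n^{1-\gamma}$ points. Suppose also that $\defect(a)\lesssim n^{1-\gamma}$. Then, for some $\alpha>0$, it is likely that $\|G_a-nF-\beta_P\|_\infty\le N^{-\alpha}$.
\end{lemma}

\begin{proof}
Shrink the event so that $P$ is regular on it. Off the event, replace $a$ by the coefficients of $T_P$, whose defect is zero. Write $G=G_a$. By Lemma~\ref{lem_sup}(a), $\|G-nF\|_\infty\lesssim1$ whenever $P$ is regular. Put $k=n^{1-\gamma/2}$ and $\zeta=n^{-\gamma/2}+n^{-1/8}$.

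First let $S$ be an independent Poisson cloud of intensity $k\rho$. For any $S'\subset S$, inequality \eqref{eq_dual}, Lemma~\ref{lem_cramer}(b) and monotonicity give
$$\sum_{x\in S'}G(x)-\defect(a)\le\cost(P\cup S')-\cost(P)\le\sum_{x\in S'}T_{P\cup S\setminus\{x\}}(x).$$
Take for $S'$ the points at which $G(x)>T_{P\cup S\setminus\{x\}}(x)$. The Mecke formula gives $k\,\EE\int(G-T_{P\cup S})^+\rho\lesssim n^{1-\gamma}$. By \eqref{eq_noise},
$$\EE\int(G-T_P)^+\rho\lesssim\zeta.$$

Next let $S\subset P$ be an independent selection with probability $k/N$. Applying \eqref{eq_dual} once with the coefficients of $T_{P\setminus S}$ and once with $a$, we get
$$\sum_{x\in S}T_{P\setminus S}(x)\le\cost(P)-\cost(P\setminus S)\le\defect(a)+\sum_{x\in S}G(x).$$
Subtract $\sum_SnF$, divide by $k$ and take expectations. The left side becomes $\EE\int(T_{P\setminus S}-nF)\rho$. The last sum becomes $\EE\,N^{-1}\sum_P(G-nF)$, to which Lemma~\ref{lem_regular}(b) applies. Using \eqref{eq_noise}, we obtain $\EE\int(T_P-G)\rho\lesssim\zeta$.

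The two bounds give $\EE\|G-T_P\|_1\lesssim\zeta$. We conclude by \eqref{eq_L1} and Lemma~\ref{lem_sup}(b), as in the previous proof.
\end{proof}

\subsection{The upper estimate}
It is likely that $P$ and $P^h$ are regular, that no two points of $P$ are within distance $2h$, and that $d(p)\ge N^{-1-\e/2}$ for all $p\in P$. We work on this event from now on. By Lemmas~\ref{lem_upper} and \ref{lem_sup}(a),
\begin{equation}\label{eq_crude}
hH_P\le T_{P^h}\lesssim n\,d+1.
\end{equation}
Since $c(x,m)\ge|m|d(x)$, the slopes of $T_{P^h}$ that are active at $p$ or $p^h$ have norm $\lesssim n+1/d(p)$. By regularity, $\lesssim n$ points have $d(p)\le1/n$. So the sum of these bounds over $P$ is $\lesssim nN^{1+\e/2}$.

Let $(\sigma,a)$ be the tight pair of $T_{P^h}$. Use $p\mapsto\sigma(p^h)$ as an assignment for $P$, and compare $G_a(p)$ with $G_a(p^h)$ by concavity. This gives $\defect(a)\lesssim hnN^{1+\e/2}\le n^{1-\e}$. By Lemma~\ref{lem_stable}, for some $\alpha>0$ it is likely that
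\begin{equation}\label{eq_above}
hH_P\le nF+\beta_P+N^{-\alpha}\quad\text{on }\Omega_h.
\end{equation}

\subsection{Thick curves}
Fix $\kappa>0$ and $M\ge1$, and let $\mathcal M=\{m\in\ZZ^2:|m|\le M\}$. For $a\in[0,\infty)^{\mathcal M}$ put $\ell_m=c(\cdot,m)+a_m$ and
$$\mu_a(x,m)=\min_{m'\in\mathcal M\setminus\{m\}}\big(\ell_{m'}(x)-\ell_m(x)-\kappa|m'-m|^2\big).$$
The {\it thick curve} of $a$ is the set of points $x$ with $\mu_a(x,m)\le0$ for all $m\in\mathcal M$. Expanding the square shows that
\begin{equation}\label{eq_shift}
\begin{gathered}
\mu_a(x,m)>0\iff\\
m\text{ is the unique minimizer of }m'\mapsto\ell_{m'}(x+2\kappa m)-\kappa|m'|^2.
\end{gathered}
\end{equation}
So the complement of the thick curve consists of the open faces of $\min_m(\ell_m-\kappa|m|^2)$, the face of $m$ being translated by $-2\kappa m$. These translates are disjoint, because $\mu_a(x,m)>0$ forces $\ell_m(x)$ to be the strict minimum. The parts of the faces that lie in $\Omega(2\kappa M)$ stay in $\Omega$. Hence
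\begin{equation}\label{eq_area}
\text{the thick curve meets $\Omega$ in a set of area at most $C\kappa M$.}
\end{equation}

Given a cloud $S$, the set of vectors $a$ whose thick curve contains $S$ is closed, and is stable under coordinatewise minimum. If it is not empty, it has a least element $a(S)$, which increases with $S$.

\begin{lemma}\label{lem_thick}
Let $S$ be a Poisson cloud of intensity at most $N\rho$. On the event that $a=a(S)$ exists, there is a subset $S'=\{p_m:a_m>0\}$ of $S$ such that $\ell_m$ is the unique smallest of the functions $\ell_{m'}$ at $p_m$. Moreover,
$$\EE\big[\#(S\setminus S');\ a(S)\text{ exists}\big]\le CN\kappa M.$$
\end{lemma}

\begin{proof}
If $a_m>0$, then $\mu_a(p_m,m)=0$ for some $p_m\in S$. Otherwise we could lower $a_m$ slightly, which does not increase $\mu_a(\cdot,m')$ for $m'\ne m$. Choose one such point for each $m$. At $p_m$ the function $\ell_m$ is strictly the smallest, so these points are distinct.

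We claim that $a'=a(S')$ equals $a$ almost surely. We know that $a'\le a$. Suppose that $\max(a-a')>0$, and let $m$ attain this maximum. Then $a_m>0$ and $\mu_{a'}(p_m,m)\le0=\mu_a(p_m,m)$. Let $m'$ attain the minimum in $\mu_{a'}(p_m,m)$. It follows that $m'$ also maximizes $a-a'$, and that
$$\ell_{m'}(p_m)-\ell_m(p_m)=\kappa|m'-m|^2.$$
Iterating $m\mapsto m'$ produces a cycle. When we sum this equality over the cycle, the coefficients $a_m$ cancel. What remains is a non-trivial affine relation between distinct points of $S$, taken from a countable list. This has probability zero.

By monotonicity, every $p\in S\setminus S'$ has $a(S\setminus\{p\})=a$. So $p$ lies on the thick curve of $a(S\setminus\{p\})$. The Mecke formula and \eqref{eq_area} bound the expected number of such points.
\end{proof}

\subsection{The lower estimate}
We extract a tropical function from $H_P$ by inf-convolution, a standard device \cite{LL}. For other uses of comparison with smooth or concave functions in this setting, see \cite{PS,Pe}.

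\begin{lemma}\label{lem_inf}
There is an integer $K\ge1$ with the following property. Let $u$ be an integer-valued function on a finite set $V\subset\ZZ^2$, and put
$$\tilde u(x)=\min_{y\in V}\Big(u(y)+\frac{|x-y|^2}{2K}\Big)-\frac{\operatorname{dist}(x,\ZZ^2)^2}{2K},\qquad x\in\RR^2.$$
Suppose that the minimum for $x$ is attained at $y_0$, and that $\Delta u$ is defined and non-positive within distance $5$ of $y_0$. Then there is $m\in\ZZ^2$ such that:
\begin{itemize}
\item $y_0$ is a lattice point nearest to $x-Km$;
\item $u$ is affine on $y_0+\{-2,\dots,2\}^2$;
\item $\tilde u(x')\le\tilde u(x)+m\cdot(x'-x)$ for $|x'-x|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=(x-y_0)/K$ and
$$v(y)=u(y)-u(y_0)-q\cdot(y-y_0)+|y-y_0|^2/(2K).$$
Then $v\ge0$, $v(y_0)=0$ and $\Delta v\le2/K$ near $y_0$. So a neighbor of $y$ has value at most $4v(y)+2/K$, and $v=O(1/K)$ on the $5\times5$ square.

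Let $m$ be the forward difference gradient of $u$ at $y_0$, so that $m-q=O(1/K)$. Put $\ell(y)=u(y_0)+m\cdot(y-y_0)$. On the square, $u-\ell$ is an integer of size $O(1/K)$. It therefore vanishes when $K$ is large. For $y$ in the square and any $x'$ we then have
$$u(y)+\frac{|x'-y|^2}{2K}=\ell(x')-\frac{K|m|^2}2+\frac{|y-(x'-Km)|^2}{2K}.$$
Taking $x'=x$ shows that $y_0$ is nearest to $x-Km$. As $Km\in\ZZ^2$, we get $\tilde u(x)=\ell(x)-K|m|^2/2$. For $|x'-x|\le1$, a lattice point nearest to $x'-Km$ lies in the square. Hence $\tilde u(x')\le\ell(x')-K|m|^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_main}(b)]
Set
$$\kappa=Kh/2,\qquad M=n^{1+\e/2},\qquad\delta=n^{-1-\e/4},\qquad\delta_1=n^{-1-3\e/4},$$
and recall that $h\le n^{-2-2\e}$. Let $u(y)=H_P(hy)$ and $W(x)=h\tilde u(x/h)$. Then $W\ge-h$, and $W\le hH_P$ on $\Omega_h$. By \eqref{eq_crude}, $W\lesssim n\,d+1$ on $\Omega(\delta_1)$.

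For $x\in\Omega(\delta_1)$, the minimizing vertex is at distance $\lesssim(h(n\,d(x)+1))^{1/2}$ from $x$. This is less than $d(x)/2$, so Lemma~\ref{lem_inf} applies by \eqref{eq_super}. Call the resulting slope $m(x)$. The continuous function $W$ has a local supporting plane at each point of the convex set $\Omega(\delta_1)$, so it is concave there. For $x\in\Omega(\delta)$, concavity gives
$$|m(x)|\le\frac{W(x)+h}{d(x)-\delta_1}\lesssim n+\frac1\delta,$$
and so $m(x)\in\mathcal M$.

For $m\in\mathcal M$ put
$$\hat a_m=\max_{\Omega(\delta_1)}\big(W-c(\cdot,m)\big)+\kappa|m|^2+h+M\delta_1.$$
This is non-negative, because $\min_{\Omega(\delta_1)}c(\cdot,m)\le M\delta_1$. At $x\in\Omega(\delta)$, the expression $c(x,m)+\hat a_m-\kappa|m|^2$ is minimized by $m(x)$, with value $W(x)+h+M\delta_1$.

Let $S=P\cap\Omega(2\delta)$. We claim that $S$ lies on the thick curve of $\hat a$. Suppose that $\mu_{\hat a}(p,m)>0$ for some $p\in S$. The point $x=p+2\kappa m$ belongs to $\Omega(\delta)$, and \eqref{eq_shift} gives $m(x)=m$. By Lemma~\ref{lem_inf}, $H_P$ is affine on the $5\times5$ square around a vertex nearest to $p$. Then $\Delta H_P(p^h)=0$, which contradicts \eqref{eq_super}.

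So $a=a(S)$ exists and $a\le\hat a$. On $\Omega(\delta)$ we obtain
\begin{equation}\label{eq_below}
\min_{m\in\mathcal M}\big(c(\cdot,m)+a_m\big)\le W+\kappa M^2+h+M\delta_1\le W+Cn^{-\e/4}.
\end{equation}
Extend $a$ by zero outside $\mathcal M$. The right side of \eqref{eq_below} is less than $Md$ on $\Omega(\delta)$, so slopes outside $\mathcal M$ are not active there. Thus the assignment $p_m\mapsto m$ of Lemma~\ref{lem_thick} forms, with $a$, a tight pair for $S'$.

On our event, the expected size of $P\setminus S'$ is at most $CN\delta+CN\kappa M\le Cn^{1-\e/4}$. So it is likely that $\#(P\setminus S')\le n^{1-\e/8}$. Apply \eqref{eq_dual} to $S'$ with the coefficients of $T_P$, and then Lemma~\ref{lem_sup}(a). We get
$$\defect(a)=\cost(P)-\cost(S')-\sum_{P\setminus S'}G_a\le\sum_{P\setminus S'}(T_P-G_a)\lesssim n^{1-\e/8}.$$
By Lemma~\ref{lem_stable} and \eqref{eq_below}, for some $\alpha>0$ it is likely that
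$$hH_P\ge nF+\beta_P-N^{-\alpha}\quad\text{on }\Omega_h\cap\Omega(\delta).$$
At the remaining vertices $H_P\ge0$, while $|nF+\beta_P|\lesssim n\delta=n^{-\e/4}$. Together with \eqref{eq_above}, this completes the proof.
\end{proof}

\section{Discussion}

\subsection{The range of the mesh}
The simulations of \cite{SSVKL} show relative corrections to the Monge--Amp\`ere profile of order $h\sqrt N$. This is an absolute correction of order $Nh$, in agreement with the count of wasted grains in Lemma~\ref{lem_thick}. We therefore expect that Theorem~\ref{th_sand} fails without a new centering once $Nh$ is of order one. We have not proved this.

\subsection{Other domains and dimensions}
We used the smoothness of $F$ up to the boundary in an essential way. Polygons, and densities that vanish on part of $\Omega$, are not covered, and the arithmetic effects anticipated in \cite{SV} may appear there. In dimension $d$ the same linearization predicts fluctuations of size $N^{1/d-1/2}$. Our boundary estimates are not accurate enough to prove this for $d\ge3$.

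\begin{thebibliography}{99}
\bibitem{AGG} M. Akian, S. Gaubert, A. Guterman, Tropical Cramer determinants revisited, arXiv:1309.6298.
\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, A PDE approach to a 2-dimensional matching problem, Probab. Theory Related Fields 173 (2019).
\bibitem{BTW} P. Bak, C. Tang, K. Wiesenfeld, Self-organized criticality: an explanation of the $1/f$ noise, Phys. Rev. Lett. 59 (1987).
\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, The Dirichlet problem for nonlinear second-order elliptic equations I, Comm. Pure Appl. Math. 37 (1984).
\bibitem{CLPS} S. Caracciolo, C. Lucibello, G. Parisi, G. Sicuro, Scaling hypothesis for the Euclidean bipartite matching problem, Phys. Rev. E 90 (2014).
\bibitem{CPS} S. Caracciolo, G. Paoletti, A. Sportiello, Conservation laws for strings in the Abelian sandpile model, EPL 90 (2010).
\bibitem{Dhar} D. Dhar, Self-organized critical state of sandpile automaton models, Phys. Rev. Lett. 64 (1990).
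\bibitem{FM} S. Feng, G. Mordant, Fluctuations of the quadratic matching cost on the flat torus: dimensions two, three and four, arXiv:2609.26597.
\bibitem{FLP} A. Fey, L. Levine, Y. Peres, Growth rates and explosions in sandpiles, J. Stat. Phys. 138 (2010).
\bibitem{GS} N. Garc\'ia Trillos, D. Slep\v cev, On the rate of convergence of empirical measures in $\infty$-transportation distance, Canad. J. Math. 67 (2015).
\bibitem{GH} M. Goldman, M. Huesmann, A fluctuation result for the displacement in the optimal matching problem, arXiv:2105.02915.
\bibitem{PNAS} N. Kalinin, A. Guzm\'an-S\'aenz, Y. Prieto, M. Shkolnikov, V. Kalinina, E. Lupercio, Self-organized criticality and pattern emergence through the lens of tropical geometry, Proc. Natl. Acad. Sci. USA 115 (2018).
\bibitem{KLSS} N. Kalinin, E. Lupercio, H. Serrano, M. Shkolnikov, Many-point tropical relaxation and the Monge--Amp\`ere equation, arXiv:2607.25878.
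\bibitem{KP} N. Kalinin, Y. Prieto, Some statistics about tropical sandpile model, arXiv:1906.02802.
\bibitem{series} N. Kalinin, M. Shkolnikov, Introduction to tropical series and wave dynamic on them, arXiv:1706.03062.
\bibitem{KS} N. Kalinin, M. Shkolnikov, Tropical curves in sandpile models, Adv. Math. 502 (2026), 111127; arXiv:1502.06284.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, A remark on regularization in Hilbert spaces, Israel J. Math. 55 (1986).
\bibitem{LP} G. Last, M. Penrose, Lectures on the Poisson process, Cambridge University Press, 2017.
\bibitem{LeS} T. Leighton, P. Shor, Tight bounds for minimax grid matching with applications to the average case analysis of algorithms, Combinatorica 9 (1989).
\bibitem{LS} E. Lupercio, M. Shkolnikov, Symmetry emergence in self-organized criticality, arXiv:2608.13500.
\bibitem{PS} W. Pegden, C. K. Smart, Convergence of the Abelian sandpile, Duke Math. J. 162 (2013).
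\bibitem{Pe} A. Petrosyan, On the limits of the least discrete-valued supersolutions in the discrete Dirichlet problem for the discrete Laplacian, arXiv:2612.36397.
\bibitem{RST} J. Richter-Gebert, B. Sturmfels, T. Theobald, First steps in tropical geometry, arXiv:math/0306366.
\bibitem{SSVKL} H. Serrano, M. Shkolnikov, A. Varypaev, N. Kalinin, E. Lupercio, Sandpile topplings generate a Monge--Amp\`ere field with emergent affine geometry, arXiv:2611.38299.
\bibitem{SV} M. Shkolnikov, A. Varypaev, Fluctuations in uniform one-dimensional tropical sandpile, arXiv:2611.40552.
\bibitem{St} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier 15 (1965).
\end{thebibliography}
\end{document}
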